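\documentclass[12pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\aut}{Aut}
\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}

\title[Smooth quotients: a short proof and a missing case]{Smooth quotients of principally polarized abelian varieties: a short proof and a missing case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of smooth quotients of principally polarized abelian varieties, using neither the Shephard--Todd list nor the classification of smooth quotients of unpolarized abelian varieties. The proof brings out a group of order 16 that is missing from the statement of Auffarth and Lucchini Arteche, and we show that this group does occur.
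\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\Theta)$ be a principally polarized abelian variety over $\C$, and let $G$ be a subgroup of the finite group $\aut(A,\Theta)$ of group automorphisms preserving the class of $\Theta$. The aim of this article is to determine, by a direct argument, when $A/G$ is smooth.

This question is the subject of the main theorem of Auffarth and Lucchini Arteche in \cite{ALA22}, which is stated there in two forms. The first one \cite[Thm.~1.1]{ALA22} describes the varieties $(A,\Theta)$ that have some non-trivial smooth quotient. The second one \cite[Thm.~3.5]{ALA22} describes the group and its action as well. \emph{The second form is false as printed}, because one case is missing (Example \ref{ex counter}). We prove it with that case restored (Theorem \ref{main thm}):

\begin{theorem}
The quotient $A/G$ is smooth if and only if $(A,\Theta,G)$ is a direct product of powers $E^n$ of principally polarized elliptic curves, acted on by groups $C^n\rtimes S_n$ with $1\neq C\subseteq\aut(E)$, and of a triple given by the extended standard construction.
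\end{theorem}

The standard construction of \cite{ALA22} glues powers of elliptic curves, acted on by symmetric groups, to an abelian variety with trivial action. The extended one (Section \ref{sec standard}) allows one more building block: the surface $(\C/\Z[i])^2$ with a polarization of type $(1,2)$ and a group of order 16. Whenever this block is absent, we obtain exactly the conclusion of \cite[Thm.~3.5]{ALA22}. The first form of the theorem needs no change (Corollary \ref{cor existence}).

The only earlier proof we know of is the one in \cite{ALA22}; the applications to Prym varieties in \cite{ALN,Sha} quote its result. That proof starts from the classification of smooth quotients of unpolarized abelian varieties in \cite{ALA20,ALAQ}, which goes case by case through the Shephard--Todd list of complex reflection groups, sporadic groups included. We use the polarization from the outset instead. It forces the elliptic curve moved by a pseudoreflection to have degree 1 or 2. Smoothness then makes an explicit line bundle descend to $A/G$, so that the orders of certain subgroups of $G$ divide small intersection numbers. These divisibilities, and the stabilizers attached to two points of order 2, determine $G$.

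Several ingredients come from earlier work. The elliptic curve of a pseudoreflection is studied in \cite[\S2.1]{ALA20}. We call it a root curve following Rains \cite{Rai17}, who also studies equivariant line bundles for reflection groups in \cite{Rai23}. The order of $G$ is compared with a self-intersection number in \cite[Prop.~3.1]{ALA22}, once the quotient is known to be a projective space. The proof of Proposition \ref{prop b} is modelled on the classical treatment of lines at angles of $60^\circ$ and $90^\circ$ (cf.~\cite{CGSS}), and the injectivity argument in Section \ref{sec main} is adapted from \cite[\S\S2.3, 3.1]{ALA20}. The action of the group of order 16 was discovered in \cite{ALAQ}, and its unpolarized gluings are studied in \cite{MN}.

Automorphisms of abelian varieties always fix the origin. Polarizations are taken up to numerical equivalence, written $\equiv$, and $G_x$ is the stabilizer of a point $x$.

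\section{Preliminary results: pseudoreflections and polarizations}\label{sec prelim}

An element $s\in G$ is a \emph{pseudoreflection} if $(1-s)A$ has dimension 1. For a polarization $\Xi$ on $X$, we write $K(\Xi)$ for the kernel of the associated isogeny $X\to\hat X$; it carries a non-degenerate alternating form. Besides the basic theory in \cite{BL}, we rely on two classical results.

\begin{theorem}[Chevalley--Shephard--Todd, \cite{Che,ST}]\label{CST}
The variety $A/G$ is smooth if and only if $G_x$ is generated by pseudoreflections for every $x\in A$.
\end{theorem}

\begin{proposition}[{\cite[Prop.~9.1 and \S9.2]{Deb}}]\label{prop glue}
Let $X,Y$ be complementary abelian subvarieties of $(A,\Theta)$, with induced polarizations $\Xi_X,\Xi_Y$. Then the kernel of the sum map $X\times Y\to A$ is the graph of an antisymplectic isomorphism $K(\Xi_X)\to K(\Xi_Y)$. Conversely, the quotient of a product of two polarized abelian varieties by such a graph has a unique principal polarization pulling back to $\Xi_X\boxtimes\Xi_Y$.
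\end{proposition}

The polarization $\Theta$ is a $G$-invariant positive Hermitian form on $V=T_0A$. The dual $f^\dagger$ of a homomorphism $f$ of principally polarized abelian varieties is given on tangent spaces by the Hermitian adjoint. We write every elliptic curve as $\C/\Lambda$ with $\Lambda$ of covolume 1, so that its principal polarization is the usual form on $\C$. Homomorphisms $\alpha:E\to A$ and $\beta:F\to A$ from elliptic curves are then vectors of $V$. Their Hermitian product is the homomorphism $\alpha^\dagger\beta:F\to E$, and
\[|\alpha^\dagger\beta|^2=\deg(\alpha^\dagger\beta)\in\Z.\]

\begin{definition}
The \emph{root curve} of a pseudoreflection $s\in G$ is $(1-s)A$. A \emph{root} of $s$ (or of $G$) is an injective homomorphism $\alpha:E\to A$ with this image. Its \emph{degree} is the positive integer $\alpha^\dagger\alpha=\Theta\cdot\alpha(E)$.
\end{definition}

The group $G$ permutes its roots. We may also \emph{reparametrize} a root, that is, compose it with an isomorphism of elliptic curves.

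\begin{lemma}\label{lem roots}
Let $\alpha:E\to A$ be a root of $s$. Then $\ker\alpha^\dagger$ is connected and $\alpha$ has degree 1 or 2. If the degree is 2, then $s$ is the involution $s_\alpha:=1-\alpha\alpha^\dagger$, whose fixed locus is $\ker\alpha^\dagger$.
\end{lemma}

\begin{proof}
As $\alpha$ is injective, $\ker\alpha^\dagger$ is the dual of $A/\alpha(E)$, which is connected. Let $d$ be the degree of $\alpha$ and let $\zeta\neq1$ be the eigenvalue of $s$ on $\alpha$. On $V$ we have $1-s=c\,\alpha\alpha^\dagger$ with $c=(1-\zeta)/d$. Thus $1-s:A\to\alpha(E)$ kills the connected group $\ker\alpha^\dagger$, which means that $c$ is an endomorphism of $E$. Hence $|c|\geq1$, that is, $d\leq|1-\zeta|\leq2$. If $d=2$, then $\zeta=-1$ and $c=1$.
\end{proof}

For an abelian subvariety $Z\subseteq A$, let $G(Z)\subseteq\aut(Z)$ be the group induced by the elements of $G$ that preserve $Z$. Let $\pi:A\to A/G$ be the quotient map.

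\begin{lemma}\label{lem div}
If a line bundle $L$ on $A$ is a pullback by $\pi$, then $|G(Z)|$ divides $L^{\dim Z}\cdot Z$.
\end{lemma}

\begin{proof}
The map $\pi|_Z$ factors through $Z\to Z/G(Z)$, which has degree $|G(Z)|$.
\end{proof}

\section{Classification of the smooth quotients}

We first describe the examples. We then identify $G$ when its roots cannot be split into two orthogonal families, treating separately the cases with and without a root of degree 1. The last subsection assembles these pieces.

\subsection{The extended standard construction}\label{sec standard}

Let $E$ be an elliptic curve, let $n\geq1$ and let $\Theta_n$ be the product principal polarization on $E^n$. A \emph{block} is a triple $(X,\Xi,W)$ of one of the following types.

\begin{itemize}
\item[(a)] $X=E^n$, $\Xi=\Theta_n$ and $W=C^n\rtimes S_n$, where $1\neq C\subseteq\aut(E)$.
\item[(b)] $X=\{(x_0,\ldots,x_n)\in E^{n+1}:\sum x_k=0\}$, $\Xi=\Xi_n$ is the restriction of $\Theta_{n+1}$, and $W=S_{n+1}$ permutes the coordinates.
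\item[(c)] $X=(\C/\Z[i])^2$, $\Xi$ has Hermitian matrix $M$, and $W$ is the group $P$ generated by $s_1$, $s_2$ and the scalar $i$, where
\[M=\begin{pmatrix}2&-1-i\\-1+i&2\end{pmatrix},\quad
s_1=\begin{pmatrix}-1&1+i\\0&1\end{pmatrix},\quad
s_2=\begin{pmatrix}1&0\\1-i&-1\end{pmatrix}.\]
\end{itemize}

In type (b), the matrix of $\Xi_n$ in the coordinates $x_1,\ldots,x_n$ has 2 on the diagonal and 1 elsewhere, so this is the polarization called $\Xi_n$ in \cite{ALA22}.

In type (c), $s_1$ and $s_2$ are the $M$-orthogonal reflections in the two basis vectors, and they anticommute. Put $s_3=is_1s_2$. Then $P$ consists of $\pm1$, the six pseudoreflections $\pm s_k$, and the eight elements $\pm i,\pm is_k$ of square $-1$. It is generated by $s_1,s_2,s_3$ and its center is $\langle i\rangle$. Two distinct pseudoreflections of $P$ are opposite or anticommute. Hence:
\begin{equation}\label{eq P}
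\begin{gathered}
\text{a non-trivial subgroup of $P$ not containing $-1$}\\
\text{has order 2 and is generated by a pseudoreflection.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem blocks}
In every block, $W$ fixes $K(\Xi)$ pointwise and all the stabilizers $W_x$ are generated by pseudoreflections.
\end{lemma}

\begin{proof}
In type (a), $K(\Xi)=0$. After moving $x$ by $C^n$, any two coordinates in the same $C$-orbit are equal, and $W_x$ is then a product of groups $(C_e)^k\rtimes S_k$ with $e\in E$. In type (b), the matrix of $\Xi_n$ sends $x$ to $(x_k-x_0)_k$, so the points of $K(\Xi_n)$ have equal coordinates. The stabilizers are generated by transpositions.

In type (c), $M/(1+i)$ is invertible over $\Z[i]$, so $K:=K(\Xi)$ equals $\ker(1+i)\cong(\Z/2\Z)^2$. The generators of $P$ are congruent to the identity modulo $1+i$. Thus $P_x=P$ for $x\in K$. For $x\notin X[2]$ we apply \eqref{eq P}. Finally, let $x\in X[2]\smallsetminus K$. By the same congruence, the orbit of $x$ lies in $x+K$, so $|P_x|\geq4$. An element $g$ of square $-1$ has $|\det(1-g)|^2=4$ fixed points, which must be those of $K$. So $P_x$ consists of $\pm1$ and of some pseudoreflections. If $s$ is one of them, so is $-s$, and $-1=s\cdot(-s)$.
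\end{proof}

Let $(X,\Xi_X,H)$ be a (possibly empty) product of blocks of types (b) and (c). Let $(Y,\Xi_Y)$ be a polarized abelian variety with trivial $H$-action, and let $\Gamma$ be the graph of an antisymplectic isomorphism $K(\Xi_X)\to K(\Xi_Y)$. Proposition \ref{prop glue} gives a principal polarization $\Theta_B$ on $B=(X\times Y)/\Gamma$. By Lemma \ref{lem blocks}, $H$ fixes $\Gamma$, so it acts on $(B,\Theta_B)$.

\begin{definition}
Such a triple $(B,\Theta_B,H)$ is called \emph{extended standard}. It is \emph{standard}, in the sense of \cite{ALA22}, if all of its blocks have type (b).
\end{definition}

\subsection{The case of a root of degree 1}\label{sec deg 1}

Join two roots of $G$ by an edge when they are not orthogonal. \emph{In this subsection and the next, we assume that $G\neq1$, that $A/G$ is smooth and that this graph is connected.} In particular $G=G_0$ is generated by pseudoreflections, so it acts trivially on the orthogonal complement of the roots.

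By a \emph{model} of $G$ we mean a block $(X,\Xi,W)$, an identification $W=G$ and an equivariant homomorphism $j:X\to A$ such that:
\begin{itemize}
\item $j^*\Theta\equiv\Xi$ and $j(X)$ is the sum of the root curves;
\item $j$ is injective on $(1-s)X$ for every pseudoreflection $s\in G$.
\end{itemize}

\begin{proposition}\label{prop a}
If $G$ has a root of degree 1, then it has a model of type (a).
\end{proposition}

\begin{proof}
Let $\alpha_1:E\to A$ be such a root, and let $\alpha_k=g_k\alpha_1$, for $1\leq k\leq n$, parametrize the distinct curves in the $G$-orbit of $\alpha_1(E)$. For $k\neq l$, the integer $|\alpha_k^\dagger\alpha_l|^2$ is less than 1 by Cauchy--Schwarz. So the $\alpha_k$ are orthonormal, and $j=(\alpha_1,\ldots,\alpha_n):E^n\to A$ satisfies $j^\dagger j=1$. Thus $j$ is injective and $j^*\Theta\equiv\Theta_n$. The span $U$ of the $\alpha_k$ is $G$-stable. If a root of $s$ is not orthogonal to $U$, then it spans $(1-s)U\subseteq U$. By connectedness all roots lie in $U$, so $G$ acts faithfully on $U$, by monomial matrices.

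If a pseudoreflection sends $\C\alpha_k$ to $\C\alpha_l$ with $l\neq k$, then its root lies in the plane of $\alpha_k,\alpha_l$. It therefore fixes the other basis vectors, and it has order 2 because its trace on this plane is 0. The image of $G$ in $S_n$ is transitive and generated by the resulting transpositions, so it is $S_n$. By conjugation, every transposition is induced by a pseudoreflection. For $k\geq2$ we may thus choose $g_k$ to be a pseudoreflection inducing $(1\,k)$. With this choice, $G$ contains all permutation matrices.

The prime divisors $D_k=\ker\alpha_k^\dagger$ form a $G$-orbit. Let $C\neq1$ be the subgroup of $G$ fixing $D_1$ pointwise, and put $m=|C|$. This group acts on $E^n$ through the first coordinate only, so $C^n\rtimes S_n\subseteq G$. Since $A/G$ is smooth, the prime divisor $\pi(D_1)$ is Cartier. Its pullback is $m\sum D_k$, which restricts to $m\Theta_n$ on $E^n$. By Lemma \ref{lem div}, $|G|$ divides $m^nn!$, and therefore $G=C^n\rtimes S_n$.
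\end{proof}

\subsection{The case of roots of degree 2}\label{sec deg 2}

\emph{We now assume in addition that all roots have degree 2.} The following divisibility is our main tool.

\begin{lemma}\label{lem key}
Let $\alpha_k:E_k\to A$, for $1\leq k\leq n$, be linearly independent roots, and let $Z$ be the image of $j=(\alpha_1,\ldots,\alpha_n):\prod E_k\to A$. Then
\[|G(Z)|\cdot|\ker j|\quad\text{divides}\quad 2^n\,n!\,\det(\alpha_k^\dagger\alpha_l).\]
\end{lemma}

\begin{proof}
The line bundle $L=\mathcal O(\Theta)\otimes(-1)^*\mathcal O(\Theta)\equiv2\Theta$ depends only on the numerical class of $\Theta$, so $g^*L\cong L$ for all $g\in G$. Each $g$ has a unique lift to $L$ that is the identity on the fiber over 0, and by uniqueness these lifts form an action of $G$. The fixed locus of a pseudoreflection is connected (Lemma \ref{lem roots}) and contains 0, so the pseudoreflection acts trivially on all the fibers over it. By Theorem \ref{CST}, $G_x$ acts trivially on the fiber $L_x$ for every $x\in A$. Averaging a local generator of $L$ at $x$ over $G_x$ then gives an invariant one, so $L$ descends to $A/G$ (this is Kempf's criterion, cf.~\cite[Thm.~2.3]{DN}). We conclude by Lemma \ref{lem div}, since
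\[|\ker j|\,(L^n\cdot Z)=(j^*L)^n=2^n\,n!\,\det(\alpha_k^\dagger\alpha_l).\qedhere\]
\end{proof}

Let $\alpha,\beta$ be roots with distinct images. By Cauchy--Schwarz, $d=|\alpha^\dagger\beta|^2$ is 0, 1, 2 or 3. On the plane they span, $s_\alpha s_\beta$ has determinant 1 and trace $d-2$, so its order is 2, 3, 4 or 6 respectively. If $d=3$, then $\langle s_\alpha,s_\beta\rangle$ has order 12, while by Lemma \ref{lem key} this order divides $8(4-d)=8$. Hence $d\leq2$.

\begin{proposition}\label{prop c}
If $|\alpha^\dagger\beta|^2=2$ for some roots $\alpha:E\to A$ and $\beta:F\to A$, then $G$ has a model of type (c).
\end{proposition}

\begin{proof}
Let $Z$ be the image of $j=(\alpha,\beta):E\times F\to A$ and let $U=T_0Z$. Let $H$ be the subgroup of $G$ acting trivially on $U^\perp$, viewed inside $\mathrm{GL}(U)$. By Lemma \ref{lem key}, $|H|\cdot|\ker j|$ divides 16. The subgroup $\langle s_\alpha,s_\beta\rangle$ is dihedral of order 8. It contains $-1$ and its pseudoreflections are $\pm s_\alpha,\pm s_\beta$.

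We first find another pseudoreflection in $H$. Choose $t\in E[2]$ and $t'\in F[2]$ outside the kernels of the degree 2 isogenies $\beta^\dagger\alpha$ and $\alpha^\dagger\beta$, and put $x=\alpha(t)+\beta(t')$. Then $\alpha^\dagger x\neq0$ and $\beta^\dagger x\neq0$, so $x$ is fixed by $-1$ but by none of $\pm s_\alpha,\pm s_\beta$. Let $y$ be a general point of the complementary subvariety $Z'$ of $Z$. An element of $G$ fixing $x+y$ fixes $x+Z'$ pointwise, so $G_{x+y}=H_x\neq1$. By Theorem \ref{CST}, $H_x$ contains a pseudoreflection $s_\gamma$, which is not in $\langle s_\alpha,s_\beta\rangle$. It follows that $|H|=16$ and that $j$ is injective.

Since $s_\gamma\neq\pm s_\alpha$, the root $\gamma$ is neither proportional nor orthogonal to $\alpha$. As $H$ is a 2-group, $s_\alpha s_\gamma$ has order 4, so $s_\gamma$ anticommutes with $s_\alpha$. Likewise it anticommutes with $s_\beta$. Then $s_\alpha s_\beta s_\gamma$ commutes with the irreducible group $\langle s_\alpha,s_\beta\rangle$ and has determinant $-1$, so it is the scalar $\pm i$. We may therefore take $E=F=\C/\Z[i]$, and multiply $\beta$ by a unit so that $\alpha^\dagger\beta=-1-i$. In the basis $\alpha,\beta$, the Gram matrix is now $M$, and $s_\alpha=s_1$, $s_\beta=s_2$. Hence $H=P$.

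It remains to see that all roots lie in $U$, for then $G=H$. Otherwise, by connectedness, some root $\rho$ lies neither in $U$ nor in $U^\perp$. Put $a=\alpha^\dagger\beta$, $b=\beta^\dagger\rho$ and $c=\rho^\dagger\alpha$. The Gram determinant of $\alpha,\beta,\rho$ is
\[\delta=8-2(|a|^2+|b|^2+|c|^2)+2\,\mathrm{Re}(abc),\]
which is even because $abc\in\End(E)=\Z[i]$. Also $\delta=2\,\mathrm{dist}(\rho,U)^2$ lies strictly between 0 and 4. So $\delta=2$, and Lemma \ref{lem key} gives $|\langle H,s_\rho\rangle|\leq96$. Now let $v$ be the projection of $\rho$ to $U^\perp$. It is fixed by $H$. The vector $s_\rho v$ has a non-zero component in $U$, so by \eqref{eq P} its $H$-orbit has at least 8 elements. Thus $|\langle H,s_\rho\rangle|\geq16\cdot8>96$, a contradiction.
\end{proof}

We are left with the following situation:
\begin{equation}\label{eq star}
\text{for roots $\alpha,\beta$ with distinct images, $\alpha^\dagger\beta$ is zero or an isomorphism.}\tag{$\star$}
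\end{equation}
Observe that if two roots $\alpha,\beta:E\to A$ satisfy $\alpha^\dagger\beta=1$, then $\alpha-\beta=s_\beta\alpha$ is a root and $s_{\alpha-\beta}$ exchanges $\alpha$ and $\beta$.

\begin{lemma}\label{lem A2}
Assume \eqref{eq star}, and let $\alpha,\beta:E\to A$ be roots with $\alpha^\dagger\beta=1$.
\begin{enumerate}
\item A root $\rho$ that is proportional to none of $\alpha,\beta,\alpha-\beta$ is orthogonal to at least one of them.
\item No element of $G$ sends $\alpha$ to $-\alpha$ and $\beta$ to $-\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the three products are isomorphisms. Reparametrize $\rho$ so that $\rho^\dagger\alpha=1$. Then $u=\rho^\dagger\beta$ satisfies $|u|=|1-u|=1$, so it has order 6. We have $\rho^\dagger\alpha=\alpha^\dagger\beta=\beta^\dagger(\rho u)=1$, so by the observation above some element of $G$ sends $\rho$ to $\rho u$. It acts on $\rho(E)$ with order 6. But $|G(\rho(E))|$ divides 4 by Lemma \ref{lem key}.

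(2) Let $t,t'$ be a basis of $E[2]$. Such an element would fix $x=\alpha(t)+\beta(t')$. By Theorem \ref{CST}, it is enough to show that every $s_\rho$ fixing $x$ also fixes $\alpha$. So let $\rho^\dagger x=0$. The images of $x$ under $\alpha^\dagger$, $\beta^\dagger$ and $(\alpha-\beta)^\dagger$ are $t'$, $t$ and $t'-t$, all non-zero, so (1) applies to $\rho$. Suppose that $\rho$ is orthogonal to exactly one of $\alpha$, $\beta$, $\alpha-\beta$. Then $\rho^\dagger x$ equals $\rho^\dagger\beta(t')$, $\rho^\dagger\alpha(t)$ or $\rho^\dagger\alpha(t+t')$ respectively, and this is non-zero by \eqref{eq star}. Hence $\rho$ is orthogonal to two of them, and so to all three.
\end{proof}

\begin{proposition}\label{prop b}
If \eqref{eq star} holds, then $G$ has a model of type (b).
\end{proposition}

\begin{proof}
Consider families of roots $\alpha_1,\ldots,\alpha_n:E\to A$ with $\alpha_k^\dagger\alpha_l=1$ for $k\neq l$. The Gram matrix of such a family is the matrix of $\Xi_n$, so $n\leq\dim A$. Take one with $n\geq1$ maximal and put $\alpha_0=0$. For $X$ as in (b), define
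\[j:X\to A,\qquad j(x)=\sum_k\alpha_k(x_k).\]
Then $j^*\Theta\equiv\Xi_n$. For $k\neq l$, the difference $\alpha_k-\alpha_l$ is a root and $(\alpha_k-\alpha_l)^\dagger j(x)=x_k-x_l$. Therefore $s_{\alpha_k-\alpha_l}\circ j=j\circ(k\,l)$, and these pseudoreflections generate a copy of $S_{n+1}$ in $G$. On the image of $1-(k\,l)$, the map $j$ is the injection $\alpha_k-\alpha_l$. So we only have to show that $G$ has no other root curves.

If it has, then by connectedness one of them has a root $\rho$ such that the products $z_k=\rho^\dagger\alpha_k$, for $0\leq k\leq n$, are not all equal. Lemma \ref{lem A2}(1), applied to $\alpha_k-\alpha_m$ and $\alpha_l-\alpha_m$, shows that among any three of the $z_k$ two coincide. So they take exactly two values, which partition the indices into two classes. We may permute the indices by moving $\rho$ with $S_{n+1}$, and then reparametrize $\rho$ so that the two values are $z_0=0$ and 1.

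If one class is a singleton, we can arrange that $z_1=\cdots=z_n=1$. Then $\rho$ extends our family, against the maximality of $n$. Otherwise we can arrange that $z_0=z_1=0$ and $z_2=z_3=1$. The roots
\[\gamma_1=\alpha_1,\qquad\gamma_2=\alpha_2-\alpha_3,\qquad\gamma_3=\rho\]
are then pairwise orthogonal and satisfy $\gamma_k^\dagger\alpha_2=1$. Consequently
\[\gamma_4:=s_{\alpha_2}s_{\gamma_1}s_{\gamma_2}s_{\gamma_3}\alpha_2=2\alpha_2-\gamma_1-\gamma_2-\gamma_3\]
is a root orthogonal to all three. The element $s_{\gamma_1}s_{\gamma_2}s_{\gamma_3}s_{\gamma_4}$ changes the sign of both $\alpha_1=\gamma_1$ and $\alpha_2=\frac12\sum\gamma_k$, which contradicts Lemma \ref{lem A2}(2).
\end{proof}

\subsection{The Main Theorem}\label{sec main}

We now drop the assumptions of Sections \ref{sec deg 1} and \ref{sec deg 2}.

\begin{theorem}\label{main thm}
Let $(A,\Theta)$ be a principally polarized abelian variety and let $G\subseteq\aut(A,\Theta)$. Then $A/G$ is smooth if and only if
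\[(A,\Theta,G)\cong\prod_{k=1}^t\left(E_k^{n_k},\Theta_{n_k},C_k^{n_k}\rtimes S_{n_k}\right)\times(B,\Theta_B,H),\]
where the first $t\geq0$ factors are blocks of type (a) and $(B,\Theta_B,H)$ is extended standard.

In that case, $G$ is a direct product whose factors are symmetric groups, groups $(\Z/m\Z)^n\rtimes S_n$ with $m\in\{2,3,4,6\}$, and copies of $P$. If no copy of $P$ occurs, then $(B,\Theta_B,H)$ is standard.
\end{theorem}

\begin{proof}
In the extended standard construction, $\Gamma$ meets $X\times\{0\}$ trivially, so the stabilizer of the class of $(x,y)$ is $H_x$. The ``if'' part therefore follows from Lemma \ref{lem blocks} and Theorem \ref{CST}.

Suppose that $A/G$ is smooth. Let $V_1,\ldots,V_r\subseteq V$ be the spans of the connected components of the graph of roots, and let $G_k$ be generated by the pseudoreflections with roots in $V_k$. The $V_k$ are pairwise orthogonal and $G_k$ acts trivially on $V_k^\perp$, so $G=\prod G_k$. Each stabilizer $G_x$ is generated by pseudoreflections, and each of these lies in one factor. Hence $G_x\cap G_k$ is generated by pseudoreflections too, and $A/G_k$ is smooth. By Propositions \ref{prop a}, \ref{prop c} and \ref{prop b}, every $G_k$ has a model. Adding up these models, we get a product of blocks $(X,\Xi_X,G)$ and an equivariant homomorphism $j:X\to A$ with $j^*\Theta\equiv\Xi_X$, which is injective on $(1-s)X$ for every pseudoreflection $s$.

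We claim that $j$ is injective. There is $w\in G$ such that $1-w$ is surjective on $X$: take a non-trivial scalar in each block of type (a) or (c), and an $(n+1)$-cycle in each block of type (b). Let $z\in\ker j$ and write $z=(1-w)x$. Then $w$ fixes $j(x)$, so it is a product of pseudoreflections that fix $j(x)$. For each such $s$ we have $j((1-s)x)=0$, and hence $sx=x$. Thus $wx=x$ and $z=0$.

So $X$ is an abelian subvariety of $A$. Its complement $Y$ is orthogonal to all roots, and $G$ acts trivially on it. By Proposition \ref{prop glue}, $A=(X\times Y)/\Gamma$, where $\Gamma$ is the graph of an antisymplectic isomorphism $K(\Xi_X)\to K(\Xi_Y)$. The blocks of type (a) contribute nothing to $K(\Xi_X)$, so they split off as direct factors. The remaining factor is extended standard by definition. The last assertions follow from the list of blocks.
\end{proof}

We now recover \cite[Thm.~1.1]{ALA22}.

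\begin{corollary}\label{cor existence}
A principally polarized abelian variety $(A,\Theta)$ has a smooth quotient by a non-trivial subgroup of $\aut(A,\Theta)$ if and only if it is a polarized product of elliptic curves and of a variety given by the standard construction, with at least one elliptic factor or one block present.
\end{corollary}

\begin{proof}
If $G\neq1$ and $A/G$ is smooth, then $G$ contains a pseudoreflection $s$, and $A/\langle s\rangle$ is smooth by Theorem \ref{CST}. Apply Theorem \ref{main thm} to $\langle s\rangle$, which is cyclic and so has no factor $P$. For the converse, let $\{\pm1\}$ act on each elliptic factor and apply Theorem \ref{main thm} again.
\end{proof}

\section{The missing case}

We finish by showing that blocks of type (c) cannot be left out of Theorem \ref{main thm}.

\begin{example}\label{ex counter}
Let $(X,\Xi,P)$ be the block of type (c), and let $Y$ be any elliptic curve with a polarization $\Xi_Y$ of degree 2. Both $K(\Xi)$ and $K(\Xi_Y)$ are isomorphic to $(\Z/2\Z)^2$. This group has only one non-degenerate alternating form, so every isomorphism between them is antisymplectic. The construction of Section \ref{sec standard} gives a principally polarized threefold $(B,\Theta_B)$ with $P\subseteq\aut(B,\Theta_B)$. The quotient $B/P$ is smooth by the ``if'' part of Theorem \ref{main thm}, that is, by Lemma \ref{lem blocks}.

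According to \cite[Thm.~3.5]{ALA22}, $P$ should then be a direct product of symmetric groups and groups $(\Z/m\Z)^n\rtimes S_n$. The only non-abelian product of this kind of order 16 is $((\Z/2\Z)^2\rtimes S_2)\times\Z/2\Z$. Its center is $(\Z/2\Z)^2$, whereas the center of $P$ is cyclic of order 4.
\end{example}

The discrepancy comes from one step in the proof of \cite[Lemma 3.6(4)]{ALA22}. The group considered there is generated by $s_1$, $is_1$ and $-s_2$, so it is $P$. The kernel of the polarization is correctly found to be
\[K(\Xi)=\left\langle\left(\tfrac{1+i}{2},0\right),\left(0,\tfrac{1+i}{2}\right)\right\rangle,\]
and the case is discarded on the grounds that $P$ does not fix this subgroup pointwise. It does, since the three generators are congruent to the identity modulo $1+i$. This issue is separate from the corrigendum appended to \cite{ALA22}, which concerns Jacobians.

\end{document}
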